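\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Nil}{Nil}

\title{Artin's axioms, extensions and composition}
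\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Starr's theorem that Artin's axioms can be
checked in two steps along a 1-morphism of stacks.  The passage from
the target to the source is an application of the four lemma.  The
passage from versality to smoothness uses a line in affine space.  It
works for \'etale stacks over every excellent base, including bases
with imperfect residue fields.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

Artin's criterion \cite{Versal} deduces that a stack is algebraic from
conditions on its deformations, its obstructions and its formal
objects.  Here \emph{algebraic} means that the diagonal is
representable by algebraic spaces and that there is a smooth
surjection from a scheme.

A moduli stack $\cX$ often comes with a 1-morphism $f:\cX\to\cY$ to a
stack that is not algebraic.  One may then know obstruction theories
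for $\cY$ and for $f$, but none for $\cX$.  Starr's theorem
\cite[Proposition 1.1]{Starr} says that these suffice.  His proof
isolates two lifting properties, shows that they pass to composites,
and then indicates how to amend Artin's proof of openness of
versality.  We prove the theorem directly, in the following form.

\begin{prop} \label{prop-main}
Let $f:\cX\to\cY$ be a 1-morphism between limit preserving \'etale
stacks in groupoids on $(\mathrm{Aff}/S)$, with $S$ excellent.  Suppose
that $\cY$ and $f$ are equipped with obstruction theories and that the
following hold.
\begin{enumerate}
\item[(1)]
Schlessinger's conditions hold for the deformations and automorphisms
of $\cX$ and $\cY$.  That is, both stacks are homogeneous (Definition
\ref{defn-homog}), and over algebras of finite type their modules of
deformations and of infinitesimal automorphisms are finite.
\item[(2)]
Whenever $(\widehat{A},\fm)$ is a complete Noetherian local
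$\OO_S$-algebra and $\widehat{A}/\fm$ is of finite type over $S$, the
functor
$$
\cX(\widehat{A})\to\varprojlim\cX(\widehat{A}/\fm^n)
$$
is faithful, and its image is dense on objects and on arrows.
\item[(3)]
The automorphisms, deformations and obstructions of $\cY$ and of $f$
commute with Zariski localization and are constructible (Definition
\ref{defn-constr} and Remark \ref{rmk-dict}).
\end{enumerate}
Then $\cX$ is algebraic.  Its diagonal is quasi-separated if, in
addition,
\begin{enumerate}
\item[(4)]
over a reduced $\OO_S$-algebra of finite type, an automorphism in
$\cX$ which is trivial at a dense set of finite type points is trivial
on some nonempty open set.
\end{enumerate}
\end{prop}

Density means that each object of the limit, and each arrow between
the images of two given objects, agrees modulo any prescribed power of
$\fm$ with one defined over $\widehat{A}$.  Starr also assumes
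compatibility with \'etale localization and with completion in (3);
neither is needed.

Two points in the printed statement of \cite{Starr} need repair.
Density is required there only on objects.  And the reference is to
Artin's condition (S1) for deformations and automorphisms, which must
be read as his (S1$'$), that is, as homogeneity.  Both points go back
to \cite[Theorem 5.3]{Versal}, where Hall and Rydh \cite{HR} treat
them as misprints.  Section \ref{sec-ex} shows that the statement is
false if either repair is omitted.  Every algebraic stack has both
properties \cite[Tags 07WN, 07X8]{SP}.  We strengthen no other
hypothesis.

The closest earlier work is that of Hall \cite{Hall} and of Hall and
Rydh \cite{HR}, who allow multi-step obstruction theories.  Hall's
criterion is stable under composition, but it assumes more:
homogeneity along all affine morphisms, and coherence of functors on
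all modules.  Hall and Rydh use constructibility, as Artin does, and
weaken several of his axioms.  However, they must assume either fppf
descent or homogeneity along inseparable residue field extensions.
They point out that Artin's proof that versality implies smoothness,
on which \cite{Starr} relies, does not treat such extensions, and they
leave open whether an extra hypothesis is needed \cite[Introduction
and \S2]{HR}.

The present proof is shorter for two reasons.  First, the two
obstruction theories are never combined.  We carry one property of
square-zero extensions from $S$ to $\cY$ and then to $\cX$, by the
four lemma (Proposition \ref{prop-comp}).  The same step handles the
diagonal.  This replaces the generic extenders and integral lifts of
\cite{Starr}, and the minimal and multi-step obstruction theories of
\cite{Hall,HR}.  Second, openness of versality by itself implies that
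versal families are smooth (Proposition \ref{prop-smooth}).  This
replaces the approximation and \'etale localization arguments of
\cite{Versal} and the descent argument of \cite{HR}.  It also shows
that, given (S1$'$), no hypothesis on inseparable extensions is
needed, which appears to be new.

\medskip\noindent
\textbf{Sources.}  The use of the module of extensions to detect
versality is due to Flenner \cite{Fl}.  Lemmas \ref{lem-half} and
\ref{lem-AR} and \S\ref{ssec-open} follow \cite{Fl,Hall,HR}, and use
the Nakayama lemma of Ogus and Bergman \cite{OB}.  For a single
obstruction theory over $S$, Proposition \ref{prop-comp} is in
substance in \cite{Fl,HR}.  Relative obstruction theories come from
Olsson \cite[Appendix A]{Ols}, and applying the criterion to the
diagonal is Artin's idea.  We prove what we need of all this.  Apart
from standard foundations, we quote only the existence and
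algebraization of versal formal deformations (Theorem
\ref{thm-quoted}), as all the earlier proofs do.

\section{Artin's axioms and extensions} \label{sec-aa}

This section defines extensions and obstructions, carries a spreading
property of extensions along a composite, and deduces in turn openness
of versality, smoothness and algebraicity.

The problem is Zariski local on $S$, so let $S=\Spec\Lambda$.  An
\emph{algebra} is a $\Lambda$-algebra of finite type, unless it is
called complete.  The reduction of $A$ is $A_0$.  A \emph{point} always
means a point of finite type.  The points of $\Spec R$ are the primes
that become maximal in some localization $R_t$.  They are dense in
every closed subset, and morphisms of finite type preserve them.
Stacks are \'etale stacks in groupoids on $(\mathrm{Aff}/S)$.

\subsection{Extensions} \label{ssec-ext}

\begin{defn} \cite[(S1$'$)]{Versal} \label{defn-homog}
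A stack $\cZ$ is \emph{homogeneous} if the functor
$$
\cZ(A'\times_A B)\to\cZ(A')\times_{\cZ(A)}\cZ(B)
$$
is an equivalence for all maps of algebras $A'\to A\leftarrow B$ such
that $A'\to A$ is surjective with nilpotent kernel and $B\to A_0$ is
surjective.
\end{defn}

Affine schemes are homogeneous, and so are 2-fibered products of
homogeneous stacks.  \emph{All stacks in this section are assumed
homogeneous.}

A \emph{$\cZ$-algebra} is an algebra $A$ with an object of $\cZ(A)$.
A map of $\cZ$-algebras is a map of algebras together with an
isomorphism between the pullback of the first object and the second
object.  Quotients, localizations and polynomial rings of
$\cZ$-algebras are $\cZ$-algebras.  A 1-morphism $\cZ\to\cW$ turns
$\cZ$-algebras into $\cW$-algebras.  If the diagram in Definition
\ref{defn-homog} is one of $\cZ$-algebras, then homogeneity makes
$A'\times_A B$ its fibered product in the category of $\cZ$-algebras.

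Let $M$ be a finite $A$-module.  A \emph{$\cZ$-extension} of $A$ by
$M$ is a surjection of $\cZ$-algebras $A'\to A$ whose kernel has
square zero and is identified with $M$.  Write $E_\cZ(A,M)$ for the
set of isomorphism classes.  Pushout makes this a functor of $M$, and
localization gives maps $E_\cZ(A,M)\to E_\cZ(A_t,M_t)$.

Recall that a functor from finite $A$-modules to sets which preserves
finite products is canonically an $A$-linear functor to $A$-modules,
and that natural transformations between such functors are linear.
This applies to $E_\cZ(A,-)$, since $(A',A'')\mapsto A'\times_A A''$
identifies $E_\cZ(A,M)\times E_\cZ(A,N)$ with $E_\cZ(A,M\oplus N)$.
The zero element is the trivial extension $A+M$.  So an extension is
zero exactly when it has a section in the category of $\cZ$-algebras.

\begin{lem} \label{lem-half}
For $K\subset M$, the sequence $E_\cZ(A,K)\to E_\cZ(A,M)\to
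E_\cZ(A,M/K)$ is exact.
\end{lem}

\begin{proof}
It is a complex by linearity.  Let $A'$ be an extension by $M$ such
that $A'/K\to A$ has a section.  Use the section to form
$A'\times_{A'/K}A$.  This is an extension of $A$ by $K$, and its
projection to $A'$ exhibits $A'$ as its pushout along $K\to M$.
\end{proof}

\begin{lem} \label{lem-AR}
Let $\fq$ be a prime of a $\cZ$-algebra $R$.  There are a finite
$R/\fq$-module $N$ and a quotient $A=R/\fq^n$ with the following
properties, for all $t\in R$ and all finite $(R/\fq)_t$-modules $M$.
\begin{enumerate}
\item[(i)]
There is a surjection $\Hom_R(N,M)\to E_S(R_t,M)$.
\item[(ii)]
The map $E_\cZ(A_t,M)\to E_\cZ(R_t,M)$, $A'\mapsto A'\times_{A_t}R_t$,
is surjective.
\end{enumerate}
Both maps are natural in $M$ and commute with localization.
\end{lem}

\begin{proof}
Write $R=P/J$ with $P$ a polynomial algebra.  Let $Q\subset P$ be the
preimage of $\fq$, and put $N=J/QJ$.  By the Artin--Rees lemma, choose
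$n\geq2$ with $Q^n\cap J\subset QJ$.  Lift $t$ to $P$.

Let $R'$ be an extension of $R_t$ by $M$, and let $\fq'\subset R'$ be
the preimage of $\fq R_t$, so that $\fq'M=0$.  Lift $P_t\to R_t$ to a
map of algebras $\phi:P_t\to R'$.  Then $\phi^{-1}(M)=J_t$ and
$\phi(QJ_t)=0$.  So the algebra $R'$ is the pushout of $(P/QJ)_t$
along a map $N_t\to M$.  This gives (i).

Since $\fq'=\phi(Q_t)+M$ and $\fq'M=0$, we have
$(\fq')^n=\phi(Q_t^n)$.  Thus $(\fq')^n\cap M=\phi(Q_t^n\cap J_t)=0$.
So $A'=R'/(\fq')^n$ is an extension of $A_t$ by $M$, and $R'\to
A'\times_{A_t}R_t$ is an isomorphism.  If $R'$ is a $\cZ$-extension,
then so is $A'$.  This gives (ii).
\end{proof}

\subsection{Relative obstructions} \label{ssec-obs}

Let $g:\cZ\to\cW$ be a 1-morphism, $A$ a $\cZ$-algebra, and $M$ a
finite $A_0$-module.  For a $\cW$-extension $A'$ of $A$ by $M$, let
$L_g(A')$ be the groupoid of its lifts to a $\cZ$-extension.  This is
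the 2-fiber of $\cZ(A')\to\cZ(A)\times_{\cW(A)}\cW(A')$ over the given
object.  By homogeneity,
\begin{equation} \label{eq-prod}
L_g(A'\times_A A'')\simeq L_g(A')\times L_g(A'').
\end{equation}
Let $D_g(A,M)$ be the set of isomorphism classes in $L_g(A+M)$, and
let $\Aut_g(A,M)$ be the automorphism group of the trivial lift.  By
\eqref{eq-prod} both are linear functors of $M$.  By homogeneity they
do not change if $A$ is replaced by a quotient over which $M$ is still
a module.  So they are the usual modules of deformations and
infinitesimal automorphisms.

Given also $h:\cW\to\cV$, the groupoid $L_g(A+M)$ is the 2-fiber of
$L_{hg}(A+M)\to L_h(A+M)$ over the trivial lift.  This gives an exact
sequence
\begin{equation} \label{eq-six}
0\to\Aut_g\to\Aut_{hg}\to\Aut_h\to D_g\to D_{hg}\to D_h.
\end{equation}

We use only the following part of the definitions in
\cite[(2.6)]{Versal} and \cite[\S2.6]{Starr}.

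\begin{defn} \label{defn-obs}
An \emph{obstruction theory} for $g$ assigns to each $\cZ$-algebra $A$
a linear functor $O_g(A,-)$ on finite $A_0$-modules, and a map
$o:E_\cW(A,M)\to O_g(A,M)$ natural in $M$, such that $o(A')=0$ exactly
when $L_g(A')$ is nonempty.  It includes $A$-linear maps $O_g(A,M)\to
O_g(A_t,M_t)$ compatible with $o$.
\end{defn}

An obstruction theory yields an exact sequence of modules
\begin{equation} \label{eq-four}
D_g(A,M)\to E_\cZ(A,M)\to E_\cW(A,M)\xrightarrow{\ o\ }O_g(A,M),
\end{equation}
natural in $M$ and compatible with localization.  Exactness at $E_\cW$
is the definition of $o$.  Exactness at $E_\cZ$ says that the
$\cZ$-extensions which are trivial as $\cW$-extensions are the lifts
of $A+M$.

\begin{notat} \label{notat-gen}
Let $\fq$ be a prime of $R$, let $y$ be a point of $V(\fq)$, and let
$t\in R$ be such that $y$ is a closed point of $\Spec R_t$.  For each
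of the functors $F$ above, localization followed by $(R/\fq)_t\to
k(y)$ defines a map
$$
\sigma_y:F(R,R/\fq)\otimes_R k(y)\to F(R_t,k(y)).
$$
A statement holds \emph{for general $y$} if it holds for all points
$y$ of some nonempty open subset of $V(\fq)$ and all such $t$.
\end{notat}

\begin{defn} \label{defn-constr}
The 1-morphism $g$ is \emph{constructible} if it has an obstruction
theory such that, for every $\cZ$-algebra $A$ with $A_0$ a domain,
\begin{enumerate}
\item[(i)]
the modules $\Aut_g(A,A_0)$, $D_g(A,A_0)$ and $O_g(A,A_0)$ are finite,
and
\item[(ii)]
for general $y\in\Spec A_0$, the map $\sigma_y$ is bijective for
$\Aut_g$ and $D_g$, and injective for $O_g$.
\end{enumerate}
A \emph{tower} is a composite of finitely many constructible
1-morphisms.
\end{defn}

\begin{rmk} \label{rmk-dict}
Condition (ii) is the case $M=A_0$ of the constructibility axiom
(4.1.iii) of \cite{Versal,Starr}.  If $y$ is not closed, then $k(y)$
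is not a finite $A_0$-module, and that axiom is read over $A_t$.  The
Zariski case of their axiom (4.1.i), namely $F(A,M)_t\cong
F(A_t,M_t)$, shows that the choice of $t$ is immaterial.  Thus
hypothesis (3) of Proposition \ref{prop-main} gives (ii) for $f$ and
for $\cY\to S$.  Obstruction modules are finite by definition in
\cite{Versal,Starr}, so hypothesis (1) and \eqref{eq-six} give (i).
Hence $\cX\to S$ is a tower.
\end{rmk}

\subsection{Extensions and compositions} \label{ssec-comp}

\begin{defn} \label{defn-spread}
\emph{Extensions spread out} for $\cZ$ if, for every $\cZ$-algebra $R$
and every prime $\fq$, the module $E_\cZ(R,R/\fq)$ is finite and
$$
\sigma_y:E_\cZ(R,R/\fq)\otimes_R k(y)\to E_\cZ(R_t,k(y))
$$
is surjective for general $y\in V(\fq)$.
\end{defn}

\begin{prop} \label{prop-comp}
Extensions spread out for $S$.  If they spread out for $\cW$ and
$g:\cZ\to\cW$ is constructible, then they spread out for $\cZ$.
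\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{lem-AR}(i).  Indeed,
$\Hom(N,R/\fq)$ is finite, and $\Hom(N,R/\fq)\otimes
k(y)\to\Hom(N,k(y))$ is surjective on the dense open subset of
$V(\fq)$ where $N$ is locally free.

For the second, Lemma \ref{lem-AR}(ii) lets us replace $R$ by
$A=R/\fq^n$, so that $R/\fq=A_0$.  By \eqref{eq-four}, $E_\cZ(A,A_0)$
is finite.  Put $k=k(y)$ and consider the commutative diagram
$$
\begin{CD}
D_g\otimes k @>>> E_\cZ\otimes k @>>> E_\cW\otimes k @>>>
O_g\otimes k\\
@VVV @VVV @VVV @VVV\\
D_g(A_t,k) @>>> E_\cZ(A_t,k) @>>> E_\cW(A_t,k) @>>> O_g(A_t,k),
\end{CD}
$$
where the functors in the top row are evaluated at $(A,A_0)$.  The
bottom row is exact.  For general $y$ the top row is exact, by generic
freeness.  Also for general $y$, the first and third vertical maps are
surjective and the fourth is injective.  By the four lemma, the second
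is surjective.
\end{proof}

\subsection{The versal locus} \label{ssec-open}

\begin{defn} \label{defn-versal}
A $\cZ$-algebra $R$ is \emph{versal} at a point $y$ if the following
holds for every surjection $C'\to C$ of Artin local $\cZ$-algebras:
each map of $\cZ$-algebras $R\to C$ which identifies $k(y)$ with the
residue field of $C$ lifts to $C'$.  \emph{Versality is open} for
$\cZ$ if, for every $R$, each versal point has a neighborhood all of
whose points are versal.
\end{defn}

Versality at $y$ is not affected by localizing $R$ around $y$.

\begin{lem} \label{lem-versal}
A $\cZ$-algebra $R$ is versal at a closed point $y$ if and only if
$E_\cZ(R,k(y))=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-AR}(ii), every extension of $R$ by $k(y)$ has the
form $C'\times_C R$ for a lifting problem as in Definition
\ref{defn-versal}.  A lift $R\to C'$ is the same as a section of this
extension.  Conversely, by induction on length it suffices to solve
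the lifting problems in which $C'\to C$ has kernel $k(y)$.  For these,
$C'\times_C R$ is an extension of $R$ by $k(y)$, and a section gives a
lift.
\end{proof}

\begin{prop} \label{prop-open}
If extensions spread out for $\cZ$, then versality is open for $\cZ$.
\end{prop}

\begin{proof}
Let $R$ be versal at $\fp$.  After localizing, $\fp$ is maximal.  Write
$E=E_\cZ(R,-)$, so that $E(R/\fp)=0$.

We first show that $E(R/\fq)_\fp=0$ for every prime $\fq$.  Otherwise
take $\fq$ maximal among the counterexamples.  Since $\fq$ annihilates
$E(R/\fq)$, we have $\fq\subsetneq\fp$.  Choose $s\in\fp\setminus\fq$.
By Lemma \ref{lem-half}, the sequence
$$
E(R/\fq)_\fp\xrightarrow{\ s\ }E(R/\fq)_\fp\to E(R/(\fq+sR))_\fp
$$
is exact.  The last term is zero by the same lemma, because
$R/(\fq+sR)$ has a finite filtration with quotients $R/\fq'$ for
primes $\fq'\supsetneq\fq$.  As $E(R/\fq)$ is finite, Nakayama's lemma
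gives $E(R/\fq)_\fp=0$, a contradiction.

Now suppose that $\fp$ lies on an irreducible component $V(\fq)$ of
the closure of the set of non-versal points.  The finite module
$E(R/\fq)$ vanishes near $\fp$.  Since $\sigma_y$ is surjective,
$E_\cZ(R_t,k(y))=0$ for general $y\in V(\fq)$.  By Lemma
\ref{lem-versal}, the general point of $V(\fq)$ is versal.  But the
non-versal points are dense in $V(\fq)$, a contradiction.
\end{proof}

\subsection{Versality and smoothness} \label{ssec-smooth}

Versality at $u$ concerns only Artin rings with residue field $k(u)$,
while smoothness concerns all finite extensions of $k(u)$.  To compare
them, we realize fields containing a given extension as residue fields
along a line through the origin of an affine space.

\begin{prop} \label{prop-smooth}
Let $\cZ$ be limit preserving with representable diagonal, and assume
that versality is open for $\cZ$.  If a $\cZ$-algebra $R$ is versal at
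every point, then $U=\Spec R\to\cZ$ is smooth.
\end{prop}

\begin{proof}
Let $T\to\cZ$ be a 1-morphism with $T$ affine of finite type, and let
$W\to U\times_\cZ T$ be \'etale with $W$ affine.  Since $\cZ$ is limit
preserving, $W$ is of finite type, and it suffices to show that every
such $W\to T$ is smooth at every point $w$.  Let $u\in U$ be the image
of $w$.  Then $K=k(w)$ is a finite extension of $k(u)$.

Suppose first that $K=k(u)$.  By \cite[17.14.2]{EGA4}, smoothness at
$w$ is equivalent to the infinitesimal lifting property at $w$ for
Artin local rings with residue field $K$.  Versality at $u$ provides
lifts to $U\times_\cZ T$, and these lift to the \'etale chart $W$.
Note that this case uses versality only at $u$.

In general, choose generators $c_1=1,c_2,\dots,c_n$ of $K$ over
$k(u)$.  Consider the line
$$
\ell:\AAA^1_K\to\AAA^n_W,\qquad
\lambda\mapsto(\lambda c_1,\dots,\lambda c_n),
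$$
in the fiber over $w$, and its projection
$\bar\ell:\AAA^1_K\to\AAA^n_U$.  The point $\bar\ell(0)$ is the origin
over $u$, with residue field $k(u)$.  The $\cZ$-algebra
$R[x_1,\dots,x_n]$ is versal there: lift the map on $R$, and lift the
images of the $x_i$ arbitrarily.  Since versality is open, it is also
versal at $\bar\ell(\lambda)$ for some closed point $\lambda\neq0$ of
$\AAA^1_K$.

The residue field of $\bar\ell(\lambda)$ is the subfield of
$K(\lambda)$ generated over $k(u)$ by $\lambda,\lambda
c_2,\dots,\lambda c_n$.  This is all of $K(\lambda)$, so
$\ell(\lambda)$ and $\bar\ell(\lambda)$ have the same residue field.
The first case, applied to the \'etale morphism
$\AAA^n_W\to\AAA^n_U\times_\cZ T$, shows that $\AAA^n_W\to T$ is
smooth at $\ell(\lambda)$.  Smoothness is smooth local on the source,
so $W\to T$ is smooth at $w$.
\end{proof}

\subsection{Diagonals} \label{ssec-diag}

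\begin{lem} \label{lem-diag}
Base changes and diagonals of towers are towers.
\end{lem}

\begin{proof}
A base change of $g$ has the same groupoids of lifts as $g$, so it is
constructible if $g$ is.  The diagonal of $h\circ g$ is $\Delta_g$
followed by a base change of $\Delta_h$.  So it suffices to show that
$\Delta_g$ is constructible when $g:\cZ\to\cW$ is.

Let $A$ be a $\cZ$-algebra.  A $(\cZ\times_\cW\cZ)$-extension of $A$
by $M$ is a $\cW$-extension $A'$ with two objects $z_1,z_2$ of
$L_g(A')$.  Its lifts along $\Delta_g$ form the set of isomorphisms
$z_1\to z_2$.  For the trivial extension this gives
$\Aut_{\Delta_g}=0$ and $D_{\Delta_g}=\Aut_g$.  It remains to see that
$D_g$ is an obstruction theory for $\Delta_g$.

As in \cite{Sch}, the map $(a,b)\mapsto(a,\bar a+(b-a))$ is an
isomorphism
$$
A'\times_A A'\to A'\times_A(A+M).
$$
It is an isomorphism of $\cW$-algebras, because it respects the
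evident maps of $\cW$-algebras from $A'$ to the two sides.  By
\eqref{eq-prod} it induces an equivalence
$$
L_g(A')\times L_g(A')\simeq L_g(A')\times L_g(A+M)
$$
which preserves the first factor and takes $(z_1,z_1)$ to $(z_1,0)$.
Let $(z_1,d)$ be the image of $(z_1,z_2)$.  The class of $d$ in
$D_g(A,M)$ is zero exactly when $z_1\cong z_2$, and its construction
commutes with pushout and localization.
\end{proof}

\subsection{Algebraicity} \label{ssec-alg}

The following two classical results involve no obstruction theory and
no hypothesis on the diagonal.

\begin{thm} \label{thm-quoted}
Let $k$ be a $\cZ$-algebra which is a field.
\begin{enumerate}
\item[(i)]
\textup{(Schlessinger, Rim; \cite{Sch}, \cite[Tag 06IW]{SP}.)}  If
$D_{\cZ\to S}(k,k)$ is finite dimensional, then the given object of
$\cZ(k)$ has a versal formal deformation.  That is, it extends to an
object $\xi$ of $\varprojlim\cZ(\widehat{R}/\fm^n)$ with the lifting
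property of Definition \ref{defn-versal}, where $\widehat{R}$ is a
complete Noetherian local $\Lambda$-algebra with residue field $k$.
\item[(ii)]
\textup{(Artin, Conrad--de Jong; \cite{CdJ}, \cite[Tag 07XH]{SP}.)}
Suppose that $S$ is excellent, that $\cZ$ is limit preserving, and
that some versal formal deformation comes from an object of
$\cZ(\widehat{R})$.  Then there is a $\cZ$-algebra $R$ which is versal
at a point $u$ with $k(u)\cong k$ as $\cZ$-algebras.
\end{enumerate}
\end{thm}

\begin{thm} \label{thm-tower}
Let $S$ be excellent.  Let $\cZ$ be a limit preserving stack which
satisfies condition \textup{(2)} of Proposition \ref{prop-main} and
for which $\cZ\to S$ is a tower.  Then $\cZ$ is algebraic.
\end{thm}

\begin{proof}
Assume first that the diagonal is representable.  Let $k$ be a
$\cZ$-algebra which is a field.  By \eqref{eq-six}, $D_{\cZ\to
S}(k,k)$ is finite dimensional, so there is a versal formal
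deformation $\xi$ over some $\widehat{R}$.  By density, choose
$\eta\in\cZ(\widehat{R})$ agreeing with $\xi$ modulo $\fm^2$.
Versality gives an endomorphism of $\widehat{R}$ which is the identity
modulo $\fm^2$ and carries $\xi$ to the completion of $\eta$.  Such an
endomorphism is surjective, hence bijective.  So the completion of
$\eta$ is versal, and Theorem \ref{thm-quoted}(ii) provides $R$ and
$u$.

By Propositions \ref{prop-comp} and \ref{prop-open}, versality is open
for $\cZ$.  So after localizing $R$ around $u$, Proposition
\ref{prop-smooth} shows that $\Spec R\to\cZ$ is smooth.  Let $U$ be
the disjoint union of these schemes over all isomorphism classes of
$k$.  For $T\to\cZ$ with $T$ of finite type, the image of $U\times_\cZ
T\to T$ is open and contains every point of finite type, so it is $T$.
As $\cZ$ is limit preserving, $U\to\cZ$ is surjective.  Thus $\cZ$ is
algebraic.

Now drop the assumption on the diagonal.  Since $\cZ$ is limit
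preserving, its diagonal is representable provided that
$I=\Isom(z,z')$ is an algebraic space for all affine $T$ of finite
type and all $z,z'\in\cZ(T)$.  The sheaf $I$ satisfies the hypotheses
of the theorem over the excellent base $T$.  Indeed, it is limit
preserving, and $I\to T$ is a tower by Lemma \ref{lem-diag}.  In (2),
density on objects for $I$ follows from density on arrows for $\cZ$,
density on arrows for $I$ follows from faithfulness for $\cZ$, and
faithfulness for $I$ is automatic.

Recall that an algebraic stack which is a sheaf of sets is an
algebraic space \cite[Tags 076V, 04SZ]{SP}.  We now obtain the
theorem, over all bases at once, in three successive cases.  If $\cZ$
is a subsheaf of $S$, its diagonal is an isomorphism.  If $\cZ$ is a
sheaf of sets, each $I$ is a subsheaf of $T$, so it is an algebraic
space by the first case.  In general each $I$ is a sheaf of sets, so
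it is an algebraic space by the second case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
By Remark \ref{rmk-dict} and Theorem \ref{thm-tower}, $\cX$ is
algebraic.

Assume (4).  Let $\phi$ be an automorphism of an object of $\cX(T)$,
with $T$ affine of finite type.  The locus where $\phi$ is trivial is
a monomorphism $J\to T$, locally of finite type, and we must show that
$J$ is quasi-compact.  By Noetherian induction it is enough to find,
for $T$ integral, a nonempty open $V\subset T$ with $J\times_T V$
quasi-compact.  If $\phi$ is trivial at a dense set of points, then
(4) gives $V$ with $J\times_T V=V$.  Otherwise choose $V$ containing
no point at which $\phi$ is trivial.  Then $J\times_T V$ has no point
of finite type, so it is empty.
\end{proof}

\section{Two stacks that are not algebraic} \label{sec-ex}

This section justifies the two repairs described in the introduction.
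It plays no part in the proof.

Take $\cY=S=\Spec\ZZ$ and fix a prime number $p$.  For a ring $A$, let
$G(A)$ be either the nilradical $\Nil(A)$ or the quotient $A/pA$,
viewed as an additive group.  Let $BG(A)$ be the groupoid with one
object and automorphism group $G(A)$.  In both cases $G$ commutes with
filtered colimits and is quasi-coherent on the small \'etale site of
each affine scheme, so that its $H^1$ vanishes there.  Hence $BG$ is a
limit preserving \'etale stack.

The functor $G$ takes surjections with nilpotent kernel to
surjections.  So $D=0$, and $O=0$ is an obstruction theory.  For the
same reason, the functors in Definition \ref{defn-homog} and in
condition (2) are essentially surjective.  The module $\Aut(A_0,M)$ is
$M$ in the first case and $M/pM$ in the second.  It is finite and
satisfies all of \cite[(4.1)]{Versal}.

Condition (4) also holds.  In the first case $G(A_0)=0$.  In the
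second, either $p=0$ in $A_0$, so that an automorphism is a function
on a reduced scheme, or $G$ vanishes on the nonempty open set $\Spec
A_0[1/p]$.

\begin{claim} \label{claim-nil}
For $G=\Nil$, the stack $BG$ is homogeneous and the functor in
\textup{(2)} is faithful, but $BG$ is not algebraic.
\end{claim}

\begin{proof}
The nilradical commutes with fibered products of rings, and
$G(\widehat{A})\subset\widehat{A}$ injects into $\varprojlim
G(\widehat{A}/\fm^n)$.  If $BG$ were algebraic, this injection would
be bijective \cite[Tag 07X8]{SP}.  For $\widehat{A}=\FF_p[[x]]$ its
source is $0$ and its target is $x\FF_p[[x]]$.
\end{proof}

\begin{claim} \label{claim-modp}
For $G(A)=A/pA$, both $BG$ and $G$ satisfy \cite[(S1)]{Versal} and the
functor in \textup{(2)} is an equivalence, but $BG$ is not algebraic.
\end{claim}

\begin{proof}
The map $G(A'\times_A B)\to G(A')\times_{G(A)}G(B)$ is surjective
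because $pA'\to pA$ is, and it is bijective when $A'=A+M$.  This is
(S1) for $G$.  For $BG$, (S1) holds because lifts along nilpotent
surjections exist and are unique up to isomorphism.  The functor in
(2) is fully faithful because $\widehat{A}/p\widehat{A}$ is complete.

Now take $A'=B=\ZZ/p^2$ and $A=\FF_p$.  The element $(p,0)$ of
$A'\times_A B$ is not a multiple of $p$, although both of its
components are.  So $BG$ is not homogeneous, and therefore not
algebraic \cite[Tag 07WN]{SP}.
\end{proof}

\end{document}
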